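# Geodesic Farthest-Point Voronoi Diagrams in Deterministic Linear Time, via a Convex Medial Axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the geodesic farthest-point Voronoi tree of m sites in a simple n-gon is exactly the Euclidean medial axis of a convex body bounded by O(n+m) circular arcs. This gives an optimal deterministic O(n+m)-time algorithm when the sites lie on the boundary of the polygon, or when their geodesic convex hull is given. For arbitrary sites we give a deterministic O(n + m log(r+h))-time algorithm, where r is the number of reflex vertices and h is the number of nonempty cells.

## 1. Introduction

Let P be a simple n-gon and S a set of m ≥ 2 sites in P. Write π(x,y) for the shortest path in P from x to y, and d(x,y) for its length. Put F(x) = max_{s∈S} d(s,x). The *cell* of s is {x : d(s,x) = F(x)}. The *Voronoi tree* V is the set of points with at least two farthest sites. Sites on ∂P are assumed to be given in boundary order.

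### Previous results

| Authors | Arbitrary sites | Sites on ∂P |
|---|---|---|
| Aronov, Fortune, Wilfong [4] | O((n+m) log(n+m)) | same |
| Oh, Barba, Ahn [12] | O(n log log n + m log m) | O((n+m) log log n) |
| Barba [5] (randomized, expected time) | O(n + m log m) | O(n+m) |
| Wang [14] | O(n + m log m) | same |
| **This paper (deterministic)** | **O(n + m log(r+h))** | **O(n+m)** |

Aichholzer et al. [3] obtained O(n + (m+r) log(m+r)). Brewer and Wang [6] recently computed an implicit diagram in O(m log m + m log² n) time after O(n) preprocessing.

For unordered sites, O(n + m log m) is optimal as a function of n and m alone. That lower bound does not apply to sites on the boundary. To my knowledge, the best deterministic bound for the diagram of the vertices of P has remained the O(n log log n) of [12].

### New results

**Theorem 1.** For any set S of sites in P, the tree V is the medial axis of a convex body whose boundary is a C¹ curve made of O(n+m) circular arcs.

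**Theorem 2.** If S ⊂ ∂P, the diagram can be computed deterministically in O(n+m) time. The same holds for arbitrary S ⊂ P if the geodesic convex hull of S is given.

**Theorem 3.** For arbitrary S ⊂ P, the diagram can be computed deterministically in O(n + m log(r+h)) time. The value of h need not be known.

Theorem 2 is optimal. The bound of Theorem 3 is always O(n + m log m), since m log(n+m) = O(n + m log m). It is asymptotically smaller when, for example, n = O(m) and r+h = m^{o(1)}.

### Sources of ideas

The functions f_i in Section 5 are essentially the auxiliary distance functions of [12, §5.2]. There they are used inside small cells produced by log log n rounds of subdivision. Our main observation is that, once the right corners are chosen, they describe all of V at once. Section 4 is a version of the method of Aggarwal, Guibas, Saxe and Shor [1] (see also Klein and Lingas [11]), proved here in the form we need. Section 6 uses Chan's grouping technique [7].

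## 2. Preliminaries

We use the real RAM, with roots of constant-degree polynomials at unit cost. Like earlier work, we assume general position:

- no vertex of P and no site is equidistant from two sites;
- no point of ∂P is equidistant from three sites;
- no point of P is equidistant from four sites.

Let x ≠ s be a point of P that is not a vertex. An *anchor* of x for s is a point a, either s or a vertex of P, such that π(s,x) is π(s,a) followed by the segment ax. The vector u_s(x) = (x−a)/|x−a| does not depend on the anchor, since shortest paths are unique. There are finitely many possible anchors, and each serves a relatively closed set of points x. Hence u_s is continuous, and in the interior of P it is the gradient of d(s,·).

We use the following published results. The algorithms in them are deterministic.

**Fact A** [4]. V is a tree whose inner vertices have degree three, and it meets ∂P exactly in its leaves. Each nonempty cell is bounded by the arc of ∂P between two consecutive leaves and by the path of V joining them. V consists of O(n+m) straight or hyperbolic arcs, on each of which both farthest sites have fixed anchors. The diagram can be computed in O((n+m) log(n+m)) time.

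**Fact B** ([2, 12]; stated as Theorem 2.2 and Lemma 2.4 in the arXiv version of [5]). Let S ⊂ ∂P. In O(n+m) total time one can compute the diagram restricted to ∂P and, for every nonempty cell with site s and leaves z, z′, the paths π(s,z) and π(s,z′).

**Fact C** [12, §7]. Given the geodesic convex hull of S, the problem reduces in O(n+m) time to O(1) instances of size O(n+m) with all sites on the boundary. As in [12], general position is assumed for these instances too.

**Fact D** [3, Theorem 1 and Observation 1]. In O(n) time one can compute a simple polygon P′ ⊇ P with O(r+1) vertices in which shortest paths between points of P are unchanged. (For r = 0, take an enclosing triangle.)

## 3. The Voronoi tree is a convex medial axis

A *direction* is a unit vector. For distinct directions u and u′, let (u,u′) be the open counterclockwise arc from u to u′ on the unit circle.

### 3.1 Directions along an edge

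If s ≠ t are both farthest from x, then u_s(x) ≠ u_t(x). Otherwise the nearer of the two anchors lies on both shortest paths and is equidistant from s and t, contrary to general position.

Orient an edge of V so that the cell of s is on its right and the cell of t on its left. At a point x of the edge put u = u_s(x) and u′ = u_t(x). The gradient of d(s,·) − d(t,·) is u − u′ ≠ 0. So the edge is a C¹ curve, and u − u′ is a normal pointing to its right.

Let τ be the unit tangent. The derivative of F along the edge is ⟨τ,u⟩ = ⟨τ,u′⟩. Since ⟨u, u−u′⟩ > 0, the vector u points strictly to the right of τ. It follows that

$$(u,u')=\{v:\ \langle\tau,v\rangle>\langle\tau,u\rangle\}.\tag{1}$$

### 3.2 The tour

We walk once around V, carrying a direction. Take the cells in counterclockwise order along ∂P. Suppose the boundary arc of the cell of s runs counterclockwise from leaf z to leaf z′, and the next cell belongs to t.

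- Walk along V from z to z′, with the cell of s on the right, carrying u_s(x).
- Pause at z′ and turn the carried vector counterclockwise from u_s(z′) to u_t(z′), through an angle in (0,2π).

The carried vector moves continuously. It also turns strictly counterclockwise. Indeed, on an arc with anchor a its angular velocity is det(u,τ)/|x−a|, which is positive because u points to the right of τ.

**Lemma 4.** The tour carries every direction v exactly once. Let ξ(v) ∈ V be the position at that moment. If x is an interior point of an oriented edge, with right and left directions u and u′, then v ∈ (u,u′) if and only if ξ(v) lies in the component of V∖{x} ahead of x.

*Proof.* The tour passes x carrying u, goes around everything ahead of x, and returns to x carrying u′. Let ρ(x) be the total rotation during this excursion, and let α(x) ∈ (0,2π) be the length of (u,u′). The difference ρ − α is a multiple of 2π and is continuous along the edge, so it is constant there. We show that it is zero, by induction on the number of edges ahead.

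If the edge ends at a leaf, then ρ − α tends to 0 there by the definition of the tour.

Otherwise the edge ends at a vertex y with farthest sites s (right), t (left) and q. Along the edge, d(q,·) − d(s,·) is negative before y and zero at y. So at y we have ⟨τ,u_q⟩ ≥ ⟨τ,u_s⟩. The three directions are distinct, so (1) gives u_q ∈ (u_s,u_t). The two outgoing edges have right and left sites (s,q) and (q,t). Hence, at y, the value of α for the incoming edge is the sum of its values for the outgoing edges. The same is true of ρ, which completes the induction.

The two excursions from x, one for each orientation, make up the whole tour. Its total rotation is therefore α + (2π − α) = 2π. Both assertions now follow from strict monotonicity. ∎

For each direction v define the affine function

$$\ell_v(y)=F(\xi(v))+\langle y-\xi(v),v\rangle\qquad(y\in\mathbb R^2).$$

We next show that these functions can be written down without knowing V.

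### 3.3 Corners

Let the cell of s have leaves z and z′ as above. Its *funnel chain* is the simple path from z to z′ in the tree π(s,z) ∪ π(s,z′). Label each segment of the chain with the direction in which the shortest path from s traverses it.

Concatenating the chains of all cells gives a closed polygonal curve. Its *corners* p_1,…,p_N, in order, are the places where the label changes. Every leaf is a corner. For a corner p_i on the chain of s, put w_i = d(s,p_i); at a leaf both sites give the same value. Let I_i be the closed counterclockwise arc from the label before p_i to the label after it.

**Lemma 5.** We have N = O(n+m). The arcs I_1,…,I_N have positive length and tile the unit circle in this order. For v ∈ I_i,

$$\xi(v)=p_i+(F(\xi(v))-w_i)\,v,\qquad \ell_v(y)=w_i+\langle y-p_i,v\rangle.\tag{2}$$

*Proof.* By Fact A, we can cut the path of V from z to z′ at points z = x_0, x_1, …, x_k = z′ so that the j-th piece has a fixed anchor a_j for s, with a_j ≠ a_{j+1}. Put a_0 = z and a_{k+1} = z′.

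For 0 ≤ j ≤ k, both a_j and a_{j+1} lie on the last straight part of π(s,x_j). So the segment a_j a_{j+1} lies on π(s,x_j), which traverses it in direction u_s(x_j).

Since shortest paths are unique, the union of the paths π(s,x_j) is a tree rooted at s, and a_0, a_1, …, a_{k+1} is a walk in it. By Lemma 4 the directions u_s(x_j) are distinct, so no two segments of the walk overlap. A walk in a tree that repeats no edge is a simple path. Hence this walk is the funnel chain.

The corners inside the chain are therefore a_1,…,a_k, and the arc of a_j is the set of directions carried on the j-th piece. The arc of a leaf is the set of directions carried during its pause. This gives the tiling, the bound on N, and the first identity in (2). The second identity follows by substitution. ∎

### 3.4 The convex extension

Put Φ(y) = max_v ℓ_v(y), a convex function on the whole plane. Call v a *maximizer at y* if ℓ_v(y) = Φ(y).

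**Lemma 6.** A direction v is a maximizer at y if and only if y = ξ(v) + tv with t ≥ 0. It is the only maximizer if and only if t > 0. Consequently, V is exactly the set of points of the plane with at least two maximizers. At y ∈ V we have Φ(y) = F(y), and the maximizers are the directions v with ξ(v) = y.

*Proof.* We first show that ℓ_v ≤ F on V. Follow the path in V from ξ(v) to any y ∈ V. At an interior point of an edge on this path, ξ(v) is behind us, so v ∉ (u,u′) by Lemma 4. By (1), the derivative of F − ℓ_v along the path is ⟨τ,u⟩ − ⟨τ,v⟩ ≥ 0. Since F − ℓ_v vanishes at ξ(v), it is nonnegative at y.

Now fix any y ∈ ℝ². By (2), the derivative of ℓ_v(y) with respect to the angle of v is

$$\langle y-p_i,v^\perp\rangle=\langle y-\xi(v),v^\perp\rangle .$$

The right side shows that the one-sided derivatives agree at the ends of the arcs I_i. So every maximizer satisfies y = ξ(v) + tv for some real t.

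For such a point y and any v′ ≠ v,

$$\ell_v(y)-\ell_{v'}(y)=\big[F(\xi(v))-\ell_{v'}(\xi(v))\big]+t\,(1-\langle v,v'\rangle).$$

The bracket is nonnegative by the first paragraph. It vanishes for some v′ ≠ v, because the tour carries at least two directions at every point of V. Thus v is not a maximizer if t < 0, is one of several if t = 0, and is the only one if t > 0. ∎

**Proof of Theorem 1.** Choose R > max_P F and let K = {Φ ≤ R}. This is the intersection of the half-planes {ℓ_v ≤ R}, so it is convex and compact. It contains V in its interior.

For y in the interior of K, the number R − ℓ_v(y) is the distance from y to the line {ℓ_v = R}. So the points of ∂K nearest to y are the points y + (R − Φ(y))v with v a maximizer at y. By Lemma 6, the medial axis of K is V.

By Lemma 6 and (2), ∂K consists of the N circular arcs {p_i + (R − w_i)v : v ∈ I_i}. Their outer normal is v, so they join smoothly. ∎

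## 4. Hereditary triangulations

Regard 1,…,N as the vertices of a convex polygon. A *hereditary system* assigns to every subset A with |A| ≥ 3 a triangulation T(A) of the polygon on A, such that:

**(H)** If a triangle of T(A) has its vertices in A′ ⊂ A, then it belongs to T(A′).

For |A| ≤ 2, let T(A) be the vertex or edge on A. Edges are inherited too. When one vertex is deleted, an edge avoiding it either lies on a surviving triangle or is a side of the polygon. We store triangulations as sorted adjacency lists with cross pointers, and write A+q for A ∪ {q}.

**Proposition 7.** If T can be evaluated on four-element sets in O(1) time, then T({1,…,N}) can be computed deterministically in O(N) time.

### 4.1 Insertion

Let q ∉ A, and let e be the side of A whose ends are the cyclic neighbors of q. Let C(q) be the set of triangles of T(A) that are absent from T(A+q). We say that q *destroys* them.

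By (H), the triangles of T(A+q) that avoid q belong to T(A). So C(q) triangulates the polygon spanned by the neighbors of q in T(A+q). In particular, C(q) is either empty or a subtree of the dual tree containing the triangle at e.

A triangle Δ is destroyed if and only if Δ ∉ T(Δ+q). Indeed, if Δ survives, (H) applies. If it is destroyed, then q is adjacent to all three of its vertices, and these edges are inherited by T(Δ+q). Thus, given e, a search inserts q in O(1+|C(q)|) time.

### 4.2 Merging

*Claim.* Given T(X), T(Y) and the cyclic order of the disjoint union X ∪ Y, one can compute T(X∪Y) in linear time.

We adapt the usual Delaunay merge [10]. Call an edge or triangle *mixed* if it has vertices in both sets. A mixed triangle has exactly two mixed edges. So the mixed triangles of T(X∪Y) form strips that begin and end at mixed sides of the polygon. We trace each strip from one end.

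Suppose we have reached the edge ab, with a ∈ X and b ∈ Y. Let σ be the open interval of vertices between a and b that lies ahead. If σ is empty, the strip ends. Otherwise we seek the apex c ∈ σ of the next triangle. If c ∈ X, then ac is an edge of T(X).

List the neighbors of a in T(X) in the order met when going around the polygon from a to b and then through σ. We keep a pointer into this list. At the start of a strip it is at the first entry. If the strip reached a along an unmixed edge, it starts just after that edge. Let c_1 be the current entry and c_2 its successor, if any. Advance the pointer as long as

- c_1 ∉ σ, or
- bc_2 is a diagonal of T({a,b,c_1,c_2}).

In both cases ac_1 is not an edge of T(X∪Y). In the first case it crosses a mixed edge already traced, and in the second case heredity excludes it.

When the pointer stops at c_1, no later entry c′ can be the apex. Otherwise bc′ is an edge of T(X+b) that crosses ac_1. Then b destroys the triangle ac_1c_2 of T(X). So bc_2 is an edge of T(X+b), hence of T({a,b,c_1,c_2}), and the pointer would have advanced.

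Thus X supplies at most one candidate for the apex, and by symmetry so does Y. One four-element test decides between them.

Each stay of a strip at a corresponds to a maximal run of mixed edges around a. During it, the pointer stays between the unmixed edges, or list ends, that bound the run. So the total pointer movement is linear.

Each remaining region consists of triangles from just one of T(X) and T(Y). We copy it by a search starting from its bounding edges. This proves the claim.

### 4.3 The recursion

Let |A| = k. If k ≤ 100, use repeated insertion. Otherwise number A cyclically and proceed as follows.

**Coloring.** Call i an *ear* if {i−1,i,i+1} ∈ T({i−2,…,i+2}). Two consecutive vertices cannot both be ears, since T({i−1,…,i+2}) would inherit two overlapping triangles.

Extend the ears to a maximal set containing no two consecutive vertices, and color this set red. The other vertices form the blue set B. Then |B| ≥ k/2, and consecutive red vertices are separated by one or two blue ones. So at least one of any two consecutive sides of B carries a red vertex.

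Compute T(B) recursively. For red q, let C(q) refer to T(B).

**Consecutive red vertices q, q′ have C(q) ∩ C(q′) = ∅.** Suppose qq′ were an edge of T(B+q+q′). It would cut off a triangle {i−1,i,i+1} with i blue and between q and q′. All of i−2,…,i+2 belong to B+q+q′, so i would be an ear by (H). But ears are red.

So q and q′ are not adjacent, and their fans of triangles in T(B+q+q′) have disjoint interiors. By (H) these are also their fans in T(B+q) and T(B+q′). The fans cover C(q) and C(q′) respectively, which proves the assertion.

**Selection.** The dual tree of T(B) has maximum degree three. Cut it greedily, bottom-up, into p connected pieces of 12 to 34 triangles each, so that p ≥ (|B|−2)/34. The pieces themselves form a tree, so at least p/2 of them are bounded by at most two diagonals.

Such a piece has at least 12 sides that are sides of B, in at most two runs. One run has at least six sides. It therefore carries three consecutive red vertices q_1, q_2, q_3, on sides e_1, e_2, e_3.

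We claim that some C(q_j) is contained in the piece. Suppose not. Then C(q_2) crosses a bounding diagonal e. The sets C(q_1) and C(q_3) are disjoint from C(q_2), so both cross the other diagonal. Their union is then connected and contains the dual path from e_1 to e_3. Since e_1, e_2, e_3, e occur in this cyclic order, that path meets the dual path from e_2 to e. The latter lies in C(q_2), a contradiction.

Such a q_j is found in O(1) time per piece. Two-color the tree of pieces and keep the color that supplies more of these vertices. This gives a set Q of red vertices, from pairwise nonadjacent pieces, with |Q| ≥ p/4 ≥ k/300.

**Completion.** Insert the vertices of Q one at a time. Whether q destroys Δ depends only on Δ and q. So every triangle in an unselected piece survives, and each insertion stays inside its own piece and takes O(1) time. This yields T(B∪Q). Recursively triangulate the remaining red vertices, and merge.

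The two recursive calls have total size at most (299/300)k, and all other work is O(k). The running time is therefore O(k), which proves Proposition 7. ∎

## 5. The linear-time algorithm

Suppose the corner data (p_i, w_i, I_i) are known. Put

$$f_i(y)=w_i+\max_{v\in I_i}\langle y-p_i,v\rangle .$$

Each f_i has constant description complexity, and Φ = max_i f_i by Lemma 5.

### 5.1 A hereditary system

We separate the arcs and break ties by a perturbation, which will be symbolic. Let J_i ⊂ I_i be the closed subarc of points at distance at least ε from both ends of I_i, and put

$$g_i(y)=\delta_i+w_i+\max_{v\in J_i}\langle y-p_i,v\rangle .$$

The arcs J_i are pairwise disjoint. If v attains this maximum at x and v′ attains it at y, then

$$\langle y-x,v\rangle\le g_i(y)-g_i(x)\le\langle y-x,v'\rangle.\tag{3}$$

**Three of the g_i are equal in at most one point.** Suppose they are equal at both x and y ≠ x, and let c be their common increase. By (3), the function v ↦ ⟨y−x,v⟩ − c has a zero on each of three disjoint arcs. But a line meets a circle at most twice.

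Choose ε, δ_1, …, δ_N in this order, each positive and sufficiently small given the earlier ones. For any four indices, at most one value of the last δ makes the four functions equal somewhere. So no four are ever equal.

Let T(A) be the set of triples {i,j,k} ⊂ A such that g_i = g_j = g_k = max_{l∈A} g_l at some point.

**Lemma 8.** T is a hereditary system. It does not depend on the sufficiently small parameters, and it can be evaluated on four-element sets in O(1) time.

*Proof.* Property (H) is immediate. We show that T(A) is a triangulation.

*Bisectors.* Let B_ij = {g_i = g_j}. A chord strictly separates J_i from J_j. By (3), g_i − g_j increases at a rate bounded away from zero along the normal of that chord. So B_ij is the graph of a continuous function over a line.

As |y| → ∞ we have g_i(y) = |y| cos θ_i(y) + O(1), where θ_i(y) is the angular distance from y/|y| to J_i. Far from the origin, g_i − g_j is therefore positive in the directions of J_i and negative in those of J_j. Hence B_ij has one end in each of the two gaps between these arcs. Its direction there tends to the midpoint of the gap, where θ_i = θ_j.

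For a third index k, the difference g_k − g_i tends to +∞ at the end whose gap contains J_k, and to −∞ at the other end. It has only one zero on B_ij. So we can parametrize B_ij by t ∈ ℝ such that the condition g_k ≤ g_i reads t ≤ t_k for indices k on one side of the chord ij, and t ≥ t_k for indices on the other side. The values t_k are distinct.

*Edges.* Call ij an *A-edge* if the set

$$V_{ij}=\{y\in B_{ij}: g_i(y)=\max_{l\in A}g_l(y)\}$$

is nonempty. The description above has three consequences:

1. Every side of the polygon on A is an A-edge.
2. An A-edge lies on exactly one triple of T(A) on each side that contains elements of A.
3. These one or two triples alone cut V_ij out of B_ij.

Conversely, the sides of a triple in T(A) are A-edges.

*No crossings.* Suppose A-edges ij and kl cross. Take x ∈ V_ij and y ∈ V_kl. Then x ≠ y, since no four functions are equal. Put G = max_{l∈A} g_l and

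$$\lambda(v)=\langle y-x,v\rangle-(G(y)-G(x)).$$

By (3), λ ≤ 0 at a point of each of J_i and J_j, and λ ≥ 0 at a point of each of J_k and J_l. The two chords joining these points cross in their interiors. So the affine function λ vanishes on both chords, which forces x = y, a contradiction.

Starting from a side and applying item 2 repeatedly gives a triangulation of A by triples of T(A). Since A-edges do not cross, there are no other triples.

*Evaluation.* Fix four indices and a triple among them. Whether the triple belongs to their triangulation is a semialgebraic condition of constant size in their corner data, ε, and their four δ's. A semialgebraic condition on one variable is constant on some interval (0,η). Applying this from the last parameter to the first shows that the answer does not depend on the sufficiently small choices.

The phrase "for all sufficiently small" is first-order. Quantifier elimination, done once and for all, therefore gives a constant-size test on the corner data alone.

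Finally, a triple is in T(A) if and only if it is in T(A′) for every four-element A′ ⊂ A containing it. So the whole system is independent of the choices. ∎

### 5.2 Recovering the exact diagram

Let T* = T({1,…,N}). For an edge ij of T*, let E_ij be the set of points x such that

- x − p_i and x − p_j are nonzero, with directions in the interiors of I_i and I_j respectively, and
- f_i(x) = f_j(x) > f_k(x) for each of the one or two triangles ijk of T*.

These conditions involve no perturbation. The set E_ij consists of O(1) open arcs of the curve w_i + |x−p_i| = w_j + |x−p_j|, and it can be computed in O(1) time.

**Lemma 9.** Every E_ij is contained in V. Together these sets cover all but finitely many points of V.

*Proof.* By Lemma 8 we may let the perturbation tend to zero while T* stays fixed. Then g_i → f_i uniformly on compact sets.

Let x ∈ E_ij, and let v and v′ be the directions of x − p_i and x − p_j. The gradient of f_i − f_j at x is v − v′ ≠ 0, so this function takes both signs arbitrarily near x. Hence there are points of B_ij that tend to x as the perturbation vanishes. They eventually satisfy g_i > g_k for the triangles ijk, so by item 3 above g_i = max_l g_l at them. In the limit, f_i(x) = f_j(x) = Φ(x). Thus v and v′ are both maximizers, and Lemma 6 gives x = ξ(v) = ξ(v′) ∈ V.

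Conversely, let x be an interior point of an edge of V that is not the image under ξ of an endpoint of an arc I_l. By Lemmas 5 and 6, x has exactly two maximizers. They are the directions of x − p_i and x − p_j, and they are interior to I_i and I_j, for two corners of different funnel chains. Moreover f_k(x) < Φ(x) for all other k. As before, there are points of B_ij near x, and at them g_i exceeds all g_k with k ≠ i, j. So ij is an edge of T*, and x ∈ E_ij. ∎

The arcs can be linked without sorting. For a generic direction v, let v′ be the other direction with ξ(v′) = ξ(v). If v_1 precedes v_2 in I_i, then v_2 ∈ (v_1,v_1′), and Lemma 4 gives v_2′ ∈ (v_1,v_1′) as well. So as v runs through I_i, the tour meets the sets E_ij in the cyclic order j = i−1, i−2, …, i+1. This is the order of the adjacency list of i in T*.

The O(1) arcs of one set E_ij are ordered by their direction from p_i. We thus obtain the whole tour in O(N) time, with the two occurrences of each arc linked. Cutting it at the leaves gives the boundaries of the cells.

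**Proof of Theorem 2.** Let S ⊂ ∂P.

1. Compute the paths of Fact B, and read the corner data off their funnel chains.
2. Compute T* by Proposition 7 and Lemma 8.
3. Compute and link the closures of the sets E_ij.

Each step is deterministic and takes O(n+m) time. The statement for a given geodesic convex hull follows from Fact C. ∎

## 6. The output-sensitive algorithm

To prove Theorem 3, it suffices to identify the h sites with nonempty cells. Their diagram is the diagram of S, and Wang's algorithm [14] computes it in O(n + h log h) time.

Let C_s be the intersection of the cell of s with ∂P. By Fact A, the nonempty sets C_s are h arcs that tile ∂P. A relative interior point of C_s has no farthest site other than s.

Compute P′ by Fact D and triangulate it in linear time [8]. A shortest path map in P′ then takes O(r+1) time [9], and so does a distance evaluation.

We work in rounds with a parameter H, initially r+2. If H⁴ > m, we stop and run the O(n + m log m) algorithm of [14] on all of S. Otherwise the round proceeds as follows.

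**Probes.** Split S into ⌈m/H²⌉ groups of size at most H². For each group, build its diagram in P′ (Fact A) and a point-location structure [13]. This takes O(m log H) time in total. If ∂P′ violates general position, enlarge P′ symbolically; by continuity this affects only how ties are broken.

A *probe* at y ∈ P finds F(y) and a farthest site, using one point location and one distance evaluation per group. It takes O((m/H²)(log H + r)) = O(m/H) time.

**Witnesses.** A *witness* is a pair (y,s) with y ∈ C_s. We maintain a cyclic list of witnesses with distinct points and distinct sites.

Two initial witnesses are computed once, in the first round, in O(n+m) time. Let y_1 be a vertex of P and s_1 its farthest site. Let s_2 be a site farthest from s_1. Extend π(s_2,s_1) straight beyond s_1 until it meets ∂P at y_2, taking y_2 = s_1 if s_1 ∈ ∂P. For every site s,

$$d(s_2,y_2)=d(s_2,s_1)+|s_1-y_2|\ \ge\ d(s,y_2),$$

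with strict inequality for s = s_1. So y_2 ∈ C_{s_2}∖C_{s_1}. By general position, y_1 ∈ C_{s_1}∖C_{s_2}.

**One step.** Take an unfinished pair of consecutive witnesses (y,s), (y′,s′). The function d(s,·) − d(s′,·) is nonnegative at y and nonpositive at y′. We find a zero z of it on the boundary arc from y to y′. Binary search over the vertices finds a suitable edge in O(H log n) time. The two shortest path maps then give z in O(H²) time.

Probe z. If F(z) = d(s,z), mark the pair finished; the arcs C_s and C_{s′} touch at z.

Otherwise z lies strictly between y and y′, and the probe returns a site t ≠ s, s′. This site has no earlier witness, since the arc C_t would then contain y or y′ in its relative interior. Insert the witness (z,t).

**Correctness.** Suppose all pairs are finished, with k witnesses. If k ≥ 3, their arcs form a cycle in the adjacency graph of the tiling. That graph is itself a cycle, so k = h. If k = 2, the two touching points lie in different components of ∂P∖{y_1,y_2}. The two arcs then share both endpoints, so h = 2.

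**Running time.** If the number of witnesses exceeds H, abandon the round and replace H by H². A round thus makes O(H) steps. Since H⁴ ≤ m, its cost is

$$O\big(m\log H+H\,(m/H+H\log n+H^2)\big)=O(m\log H+H^2\log n).$$

A round is abandoned only if h > H. So every value of H is at most max{r+2, h²} ≤ (r+h)². Since log H doubles in each round, the first terms sum to O(m log(r+h)). The second terms sum to O(√m log n), which is O(n+m).

Finally, if we stop because H⁴ > m, then log m = O(log(r+h)), so the call to [14] is also within the bound. This proves Theorem 3. ∎
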